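\documentclass[12pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title[Ribbon paths and multiple $q$-zeta values]{Ribbon paths and multiple $q$-zeta values in the intersection theory of Hilbert schemes of points}
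\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Okounkov conjectured that the generating series of tautological integrals against the total Chern class of the Hilbert schemes of points on a surface are multiple $q$-zeta values, the $k$-th Chern character having weight $k+2$. We prove that, for every smooth projective surface and any number of insertions, these series lie in the Bachmann--K\"uhn algebra of multiple $q$-zeta values and have at most the predicted weight. The same holds for the affine plane with arbitrary equivariant parameters. Okounkov's formulation names a particular subalgebra, and we do not prove this refinement.

We first use the Nazarov--Sklyanin operators to write the series for the plane as a finite sum over ribbon paths whose pairings may wind around a cylinder. Each term counts flows on a directed graph. We then show that the generating series of flows on any such graph is a multiple $q$-zeta value.
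\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Hilbert schemes of points and $q$-analogues of multiple zeta values}

Give each Young diagram $\la$ the weight $q^{|\la|}$. By a theorem of Bloch and Okounkov \cite{BO}, the average of any polynomial in the power sums of the contents of $\la$ is a quasimodular form. Young diagrams label the torus fixed points of the Hilbert schemes of points on $\C^2$, and contents are weights of the tautological bundle. The question therefore makes sense on any surface, but the answer is no longer quasimodular.

Let $S$ be a smooth complex projective surface. Let $S^{[n]}$ be its Hilbert scheme of $n$ points and $T^{[n]}$ the tangent bundle of $S^{[n]}$. A line bundle $L$ on $S$ induces a tautological bundle $L^{[n]}$ of rank $n$. For a characteristic class $f$ of these bundles, put
\[
\langle f\rangle_S:=\sum_{n\ge0}q^n\int_{S^{[n]}}f\cdot c\big(T^{[n]}\big),\qquad
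\langle f\rangle'_S:=\frac{\langle f\rangle_S}{\langle 1\rangle_S}.
\]

The series expected to describe $\langle f\rangle'_S$ are the following. For $s\ge1$, let $\cL_s$ be the space of rational functions $Q(t)/(1-t)^s$ with $Q\in\Q[t]$ and $\deg Q\le s$.

\begin{definition}[\cite{BK}]\label{def:Z}
The space $\cZ_{\le w}\subset\Q[[q]]$ of \textbf{multiple $q$-zeta values of weight at most $w$} is spanned by $1$ and by the series
\begin{equation}\label{eq:qmzv}
\sum_{n_1>\dots>n_r\ge1}f_1(q^{n_1})\cdots f_r(q^{n_r}),\qquad f_i\in\cL_{s_i},\quad f_1(0)=0,\quad s_1+\dots+s_r\le w.
\end{equation}
\end{definition}

Each $\cZ_{\le w}$ is finite-dimensional, and $\cZ_{\le w}\cdot\cZ_{\le w'}\subset\cZ_{\le w+w'}$. Okounkov \cite{Oko} worked with the subspace $\cZ^{\mathrm{Ok}}_{\le w}$ obtained by requiring that all $f_i$ vanish at both $0$ and $\infty$. His Conjecture~2 predicts that $\langle\ch_{k_1}(L_1^{[n]})\cdots\ch_{k_N}(L_N^{[n]})\rangle_S'$ lies in this subspace with $w=\sum_i(k_i+2)$. He also allows equivariant integrals and a twist of the tangent bundle.

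The known cases are of three kinds. For the plane, Carlsson \cite{Car} proved quasimodularity when the two torus weights add up to zero, and the case of the uniform weight $q^{|\la|}$ falls under the work of Bachmann and van Ittersum \cite{BI}. For projective surfaces, Qin and Yu \cite{QY} proved the conjecture when $S$ is abelian. For general $S$ they verified it up to terms of lower weight, which are not identified as multiple $q$-zeta values. Finally, there are explicit computations with few insertions of low degree, such as one or two copies of $\ch_1$ \cite{Oko,QY,AQ}.

The difficulty comes from the canonical class. The formulas of Li, Qin and Wang \cite{LQW} for the operators of multiplication by Chern characters are explicit only modulo terms involving it. As far as we know, it has remained open whether $\langle f\rangle'_S$ is in general a finite combination of series \eqref{eq:qmzv}, with or without a bound on the weight.

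\subsection{Main result for projective surfaces}

Our first theorem answers this question, with the weight predicted by Okounkov.

\begin{theorem}\label{thm:surface}
Let $S$ be a smooth complex projective surface with line bundles $L_1,\dots,L_N$, and let $k_1,\dots,k_N\ge0$. For each $i$, let $E_i$ be either $L_i^{[n]}$ or $T^{[n]}$. Then
\[
\big\langle \ch_{k_1}(E_1)\cdots\ch_{k_N}(E_N)\big\rangle'_S\in\cZ_{\le w},\qquad w=\sum_{i=1}^N(k_i+2).
\]
More precisely, this series is a universal polynomial in $K_S^2$, $c_2(S)$, $K_S\cdot L_i$ and $L_i\cdot L_j$, with coefficients in $\cZ_{\le w}$.
\end{theorem}

The theorem falls short of the conjecture as stated in \cite{Oko} in one respect: it places the series in $\cZ_{\le w}$, and not in $\cZ_{\le w}^{\mathrm{Ok}}$. In Section~\ref{sec:gap} we show that the refinement would require cancellations between the terms of our expansion. For projective surfaces we use the untwisted tangent bundle, as in \cite{QY}.

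\subsection{Main result for Jack-deformed Nekrasov--Okounkov measures}

Theorem~\ref{thm:surface} is deduced from a statement about Young diagrams. Let $t_1,t_2,\mu$ be indeterminates. For a box $\square\in\la$ in row $i$ and column $j$, with arm length $a$ and leg length $l$, set
\[
c_\square:=(j-1)t_1+(i-1)t_2,\qquad w_\square:=(a+1)t_1-l\,t_2,\qquad w'_\square:=-a\,t_1+(l+1)t_2,
\]
and let $\pi_k(\la):=\sum_{\square\in\la}c_\square^{\,k}$ for $k\ge0$. Define
\begin{equation}\label{eq:NO}
\langle f\rangle:=\sum_\la q^{|\la|}f(\la)\prod_{\square\in\la}\Big(1+\frac{\mu}{w_\square}\Big)\Big(1+\frac{\mu}{w'_\square}\Big),\qquad \langle f\rangle':=\frac{\langle f\rangle}{\langle1\rangle}.
\end{equation}
This is the torus-equivariant series of $\C^2$, with the tangent bundle twisted by a character $\mu$. It is also the expectation under a Jack deformation of the Nekrasov--Okounkov measure \cite{NO}, with Jack parameter $-t_1/t_2$.

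\begin{theorem}\label{thm:plane}
For all $k_1,\dots,k_N\ge0$ and $w=\sum_i(k_i+2)$,
\[
\langle\pi_{k_1}\cdots\pi_{k_N}\rangle'\in\Q[t_1^{\pm1},t_2^{\pm1},\mu]\otimes\cZ_{\le w}.
\]
\end{theorem}

The starting point of the proof is the method used by Cuenca, Do\l\k{e}ga and Moll \cite{CDM} for Jack--Thoma measures, which builds on \cite{Moll}. The Boolean cumulants of Kerov's transition measure are eigenvalues of the Nazarov--Sklyanin operators \cite{NS}. These operators are sums over lattice paths, and expectations of their products become sums over paths with pairings, called ribbon paths. The formula is exact in the Jack parameter. Horizontal steps carry the factor $t_1+t_2$, which is the equivariant canonical class up to sign, so they account for exactly the terms that were missing.

In \cite{CDM} the operators act on a Cauchy kernel, and the resulting sums are finite. Here we take their trace against the vertex operator of Carlsson and Okounkov \cite{CO}, the operator that was used for this problem in \cite{Car,QY}. A pairing can then wind around the trace, and the heights of the paths are unbounded. This leads to the infinite sums that we describe next.

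\subsection{Generating series of flows}

Let $G$ be a finite directed multigraph, possibly with loops. Suppose that its edge set is split as $E=W\sqcup U$ into \emph{winding} and \emph{direct} edges, and that the direct edges contain no directed cycle. Give each edge an exponent $d_e\in\Z_{\ge0}$. A \emph{circulation} is a function $k$ on $E$ whose inflow equals its outflow at every vertex. Define
\begin{equation}\label{eq:flow}
F_G:=\sum_{\substack{k\colon E\to\Z_{\ge1}\\ \text{circulation}}}\ \prod_{e\in E}k_e^{d_e}\prod_{e\in W}\frac{q^{k_e}}{1-q^{k_e}}.
\end{equation}
A positive circulation is a sum of directed cycles, each of which meets $W$. Hence $\max_e k_e\le\sum_{e\in W}k_e$, and \eqref{eq:flow} converges in $\Q[[q]]$. Let $b_1(U)$ be the first Betti number of the subgraph of direct edges.

\begin{theorem}\label{thm:flow}
We have $F_G\in\cZ_{\le w}$ for $w=\sum_{e\in E}d_e+|W|+b_1(U)$.
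\end{theorem}

Sums of this shape arise when counting covers of an elliptic curve, where suitable sums over orientations are quasimodular \cite{Dij,BBBM,GM}. Theorem~\ref{thm:flow} concerns a single orientation and arbitrary exponents. Its proof combines Brion's theorem with a reduction by partial fractions and shifts. That reduction is a discrete counterpart of Brown's evaluation of periods of $\mathcal M_{0,n}$ \cite{Bro}.

\subsection{Organization of the paper}

In Section~\ref{sec:levels} we reduce certain finite sums attached to graphs to nested sums. Section~\ref{sec:flows} uses this to prove Theorem~\ref{thm:flow}. In Section~\ref{sec:ribbon} we derive the ribbon path expansion and prove Theorem~\ref{thm:plane}. Section~\ref{sec:surface} passes from the plane to projective surfaces. Section~\ref{sec:gap} contains examples and discusses the part of the conjecture that remains open.

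\section{Nested sums and level sums}\label{sec:levels}

\subsection{Definitions and preliminaries}

Put $g(t):=1/(1-t)$, so that $\cL_s$ is the space of polynomials of degree at most $s$ in $g$. We consider functions of an integer $M\ge1$ with values in $\Q[[q]]$. Let $\cH_w$ be the span of the constant function $1$ and of the finite nested sums
\[
H(f_1,\dots,f_r;M):=\sum_{M>n_1>\dots>n_r\ge1}f_1(q^{n_1})\cdots f_r(q^{n_r}),
\]
where $f_i\in\cL_{s_i}$, $s_i\ge1$ and $\sum_i s_i\le w$. We call the $f_i$ \emph{letters}. A constant letter is allowed, and it has weight $1$. Let $\cK_w$ be the span of the functions $f(q^M)h(M)$ with $f\in\cL_s$, $h\in\cH_{w-s}$ and $1\le s\le w$.

Splitting a product of two nested sums according to the relative order of the indices gives $\cH_w\cH_{w'}\subset\cH_{w+w'}$. Directly from the definitions,
\begin{gather}
\cH_{w-1}\subset\cK_w,\qquad g(q^M)^s\,(\cH_w+\cK_w)\subset\cK_{w+s}\quad(s\ge1),\label{eq:HK}\\
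K\in\cK_w\ \Longrightarrow\ \sum_{n=1}^{M-1}K(n)\in\cH_w.\label{eq:sum}
\end{gather}
Limits in $\Q[[q]]$ are always $q$-adic.

\begin{lemma}\label{lem:limit}
If $h\in\cH_w$ and $h(M)$ converges as $M\to\infty$, then its limit lies in $\cZ_{\le w}$.
\end{lemma}

\begin{proof}
Write every letter as $f(0)+(f-f(0))$. Then $\cH_w$ is spanned by sums of two kinds. In the first kind all letters equal $1$, and the sum is $\binom{M-1}{r}$. In the second kind, $j\ge0$ letters equal to $1$ are followed by a letter $f\in\cL_s$ with $f(0)=0$, and the sum is
\[
\sum_{n=1}^{M-1}\binom{M-1-n}{j}f(q^n)\,h_0(n),\qquad h_0\in\cH_{w-s-j}.
\]
Expand the binomial coefficient as a polynomial in $M$ and $n$. The function $n=1+H(1;n)$ belongs to $\cH_1$. Hence the sum equals $\sum_{i}M^i\sum_{n<M}f(q^n)\tilde h_i(n)$ with $\tilde h_i\in\cH_{w-s}$. Each inner sum agrees modulo $q^M$ with an element of $\cZ_{\le w}$.

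Thus every $h\in\cH_w$ satisfies $h(M)\equiv P(M)\pmod{q^M}$ for some polynomial $P$ with coefficients in $\cZ_{\le w}$. If $h(M)$ converges, then the coefficient of each power of $q$ in $P(M)$ is a polynomial in $M$ that is eventually constant, hence constant. The limit is therefore $P(0)$.
\end{proof}

\subsection{Level sums}

\begin{definition}
Let $\cG$ be a directed multigraph without loops on the vertices $0,1,\dots,r$, where $r\ge1$. Its \textbf{level sum} and its \textbf{weight} are
\begin{gather*}
S_\cG(M):=\sum_{0=N_0<N_1<\dots<N_r=M}\ \prod_{\text{edges }i\to j}g\big(q^{N_j-N_i}\big),\\
\wt(\cG):=\#\{\text{edges}\}+\#\{\text{connected components}\}-1.
\end{gather*}
\end{definition}

Connectedness ignores the directions of the edges. Deleting an edge never increases the weight.

\begin{proposition}\label{prop:level}
For every $\cG$ we have $S_\cG\in\cK_{\wt(\cG)}$.
\end{proposition}

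\begin{proof}
We argue by induction on $r$, and write $w=\wt(\cG)$.

\smallskip
\emph{Step 1: If $0$ and $r$ lie in different components, then $S_\cG\in\cH_{w-1}+\cK_{w-1}$.}

For $r=1$ there are no edges, so $w=1$ and $S_\cG=1$. Let $r\ge2$. Let $B$ be the component of $r$ and $A$ the set of the remaining vertices. Call $i$ an \emph{entry} if $i\in A$ and $i+1\in B$, and an \emph{exit} if $i\in B$ and $i+1\in A$.

Define $S^{\mathrm{en}}$ like $S_\cG$, but relax $N_i<N_{i+1}$ to $N_i\le N_{i+1}$ at every entry. Define $S^{\mathrm{ex}}$ by relaxing the inequalities at the exits instead. Two entries are never consecutive, and neither are two exits. So in both sums equal levels occur only in disjoint pairs consisting of a vertex of $A$ and a vertex of $B$. No edge joins $A$ to $B$, so the summands are well defined.

Adding $1$ to all the levels in $B$ does not change the summand. It makes the inequalities at the entries strict and those at the exits weak. Therefore
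\begin{equation}\label{eq:shift}
S^{\mathrm{en}}(M)=S^{\mathrm{ex}}(M+1),\qquad M\ge1.
\end{equation}

Write $S^{\mathrm{en}}=S_\cG+X$ and $S^{\mathrm{ex}}=S_\cG+Y$, where $X$ and $Y$ collect the terms with at least one equality. Each of $X,Y$ is a sum of level sums of graphs obtained from $\cG$ by merging pairs of vertices as above. Such a graph has fewer vertices than $\cG$, but at least two. It has the same number of edges and at least one component fewer. By induction, $X,Y\in\cK_{w-1}$.

The vertices $0$ and $r$ belong to no exit pair, so every graph occurring in $Y$ has at least three vertices. Hence $Y(1)=0$, and also $S_\cG(1)=0$. Summing \eqref{eq:shift} gives
\[
S_\cG(M)=\sum_{n=1}^{M-1}\big(X(n)-Y(n)\big)-Y(M),
\]
and the claim follows from \eqref{eq:sum}.

\smallskip
\emph{Step 2: Partial fractions.}

Put $x_i=q^{N_i}$ and $g_{ij}=g(q^{N_j-N_i})=x_i/(x_i-x_j)$. For distinct vertices $v,u,u'$ we have
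\begin{equation}\label{eq:pf}
g_{uv}=1-g_{vu},\qquad g_{vu}\,g_{vu'}=g_{uu'}\,g_{vu}+g_{u'u}\,g_{vu'}.
\end{equation}
The first identity reverses an edge or deletes it. The second preserves the number of edges and the components. So neither increases the weight.

Process the vertices $v=1,\dots,r-1$ in this order, and call $0,v+1,\dots,r$ the \emph{remaining} vertices. Use the first identity to direct away from $v$ all edges between $v$ and the remaining vertices. As long as two of these edges have different heads, apply the second identity. Each application lowers the number of such edges by one, and creates an edge between two remaining vertices. At the end, $v$ is joined to at most one remaining vertex. Finally, use the first identity to direct all edges between $0$ and $r$ from $0$ to $r$.

We have written $S_\cG$ as a linear combination of level sums of graphs of weight at most $w$ on the same vertices. In each of them, remove the edges $0\to r$ and ignore multiplicities. What is left is a rooted forest in which $0$ and $r$ are both roots, so they lie in different components.

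\smallskip
\emph{Step 3: Conclusion of the argument.}

By Step 2 we may assume that $\cG$ consists of $s\ge0$ edges $0\to r$ and of a graph $\cG'$ to which Step 1 applies. If $s=0$, we are done by Step 1 and \eqref{eq:HK}. If $s\ge1$, then $w=s+\wt(\cG')-1$, and
\[
S_\cG(M)=g(q^M)^sS_{\cG'}(M)\in g(q^M)^s\big(\cH_{w-s}+\cK_{w-s}\big)\subset\cK_w.\qedhere
\]
\end{proof}

\section{Flows on graphs and multiple $q$-zeta values}\label{sec:flows}

We use Brion's theorem in the following form \cite{Bri,Bar}. Let $\mathcal P$ be a rational polyhedron that contains no line. Then the generating series of its lattice points sums to a rational function. This function equals the sum, over the vertices of $\mathcal P$, of the corresponding rational functions of the tangent cones.

\subsection{Proof of Theorem~\ref{thm:flow}}

\subsubsection{Step 1 -- Reductions}

The series $F_G$ is multiplicative over connected components, the bound $w$ is additive, and an isolated vertex contributes $1$. So assume that $G$ is connected and has an edge. Assume also that $G$ has a positive circulation, since otherwise $F_G=0$. Then every edge lies on a directed cycle, and $W\neq\emptyset$.

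We identify a cycle of the underlying undirected graph, traversed in either direction, with a circulation taking the values $0,\pm1$. Call $\xi\in\Q^E$ \emph{generic} if $\xi\cdot C\ne0$ for every cycle $C$. Let $d=\sum_ed_e$. Generic vectors are Zariski dense, so the powers $(\xi\cdot k)^d$ with $\xi$ generic span the homogeneous polynomials of degree $d$ in $k$. Expanding the geometric series in \eqref{eq:flow}, we see that it suffices to prove
\begin{equation}\label{eq:goal}
\sum_{n}\Phi(n)\in\cZ_{\le w},\qquad \Phi(n):=\frac1{d!}\sum_k(\xi\cdot k)^d\,q^{n\cdot k},
\end{equation}
for generic $\xi$. Here $k$ runs over positive integer circulations, and $n$ over the vectors with $n_e\in\Z_{\ge1}$ for $e\in W$ and $n_e=0$ for $e\in U$.

\subsubsection{Step 2 -- Expansion over spanning trees}

For a spanning tree $T$ and an edge $e\notin T$, let $C_e$ be the cycle in $T\cup\{e\}$, traversed along $e$. The $C_e$ form a basis of the lattice of integer circulations, and the coordinates in this basis are the values $k_e$, $e\notin T$.

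Choose a rational vector $\eta\in(0,1)^E$ in general position. Let $\mathcal P$ be the polyhedron of real circulations with $k_e\ge\eta_e$ for all $e$. Its lattice points are the positive integer circulations. By the choice of $\eta$, the constraints that are tight at a vertex of $\mathcal P$ form the complement of a spanning tree. Let $\mathcal T$ be the set of trees obtained in this way. The lattice points of the tangent cone attached to $T\in\mathcal T$ are the sums $\sum_{e\notin T}k_eC_e$ with all $k_e\ge1$. With $\psi(t):=t/(1-t)$, Brion's theorem gives
\begin{equation}\label{eq:brion}
\sum_k t^k=\sum_{T\in\mathcal T}\prod_{e\notin T}\psi\big(t^{C_e}\big).
\end{equation}
The left side converges when $|t^C|<1$ for all directed cycles $C$.

Substitute $t_e=q^{n_e}\exp(\rho\xi_e)$, with $0<q<1$ and $\rho\neq0$ small. This is allowed because $n\cdot C\ge1$ for every directed cycle. Put $h_e:=n\cdot C_e$ and $y_e:=\xi\cdot C_e\neq0$. Comparing the coefficients of $\rho^d$ in the Laurent expansions at $\rho=0$, we obtain
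\[
\Phi(n)=\sum_{T\in\mathcal T}\Phi_T(n),\qquad \Phi_T(n):=[\rho^d]\prod_{e\notin T}\psi\big(q^{h_e}\exp(\rho y_e)\big).
\]

Let $\psi_j:=(t\,\frac{d}{dt})^j\psi$. It is a polynomial of degree $j+1$ in $g$, and it vanishes at $t=0$. If $h_e\ne0$, the coefficient of $\rho^j$ in the factor indexed by $e$ is a rational multiple of $\psi_j(q^{h_e})$, where $j\ge0$. If $h_e=0$, that factor is a Laurent series in $\rho$ with rational coefficients and a simple pole. The number of edges outside $T$ is $b_1(G)$. Hence $\Phi_T(n)$ is a rational linear combination of products
\begin{equation}\label{eq:term}
\prod_{e\notin T,\ h_e\neq0}\psi_{j_e}(q^{h_e})\qquad\text{with}\qquad\sum_{e\notin T,\ h_e\ne0}(j_e+1)\le d+b_1(G).
\end{equation}
The coefficients of this combination depend on $n$ only through the set $\{e\notin T: h_e=0\}$.

\subsubsection{Step 3 -- Each tree gives a convergent series}

Fix $T\in\mathcal T$. Let $N$ be a function on the vertices, unique up to an additive constant, with $N(e^+)-N(e^-)=n_e$ for all $e\in T$. Here $e^-$ is the tail of $e$ and $e^+$ is its head. Setting $h_e:=0$ for $e\in T$, we have
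\begin{equation}\label{eq:h}
h_e=n_e+N(e^-)-N(e^+)\qquad\text{for all }e\in E.
\end{equation}
Thus $h$ and $n$ have the same sum along any directed cycle. Every edge lies on such a cycle, so $\sum_e\max(h_e,0)\ge\max_en_e$.

The series $\psi_j(q^h)$ belongs to $\Q[[q]]$ for every $h\neq0$, and it is divisible by $q^h$ when $h>0$. By \eqref{eq:term}, $\Phi_T(n)$ is divisible by $q^{\max_en_e}$. So $\sum_n\Phi_T(n)$ converges, and it is enough to prove that it lies in $\cZ_{\le w}$.

\subsubsection{Step 4 -- Passing to level sums}

Let $\mathcal V$ be the set obtained from the vertices of $G$ by contracting the direct edges of $T$ and then adding a new point $\hat e$ for each $e\in W\setminus T$. It has $|W|+1$ elements. The function $N$ descends to the contraction, and we put $N(\hat e):=N(e^-)+n_e$.

Each $n_e$ with $e\in W$ is then the difference of the values of $N$ at two points of $\mathcal V$, and these $|W|$ pairs form a spanning tree of $\mathcal V$. Hence $n\mapsto N$ is a bijection from $\Z^W$ onto the integer functions on $\mathcal V$ modulo constants. The conditions $n_e\ge1$ become strict inequalities between values of $N$.

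By \eqref{eq:h}, each $h_e$ with $e\notin T$ is also such a difference: it is $N(\hat e)-N(e^+)$ if $e\in W$, and $N(e^-)-N(e^+)$ if $e\in U$. Let $\cG_T$ be the graph on $\mathcal V$ with one edge, possibly a loop, for each of these differences. The linear forms $h_e$ on $\Q^W$ span the projection of the cycle space of $G$ to $\Q^W$. The kernel of this projection consists of the circulations supported on $U$. So the forms span a space of dimension $b_1(G)-b_1(U)$, and the number of components of $\cG_T$ is
\[
\kappa=|W|+1-b_1(G)+b_1(U).
\]

Now split the sum over $n$ according to the relative order of the values of $N$, ties included. Each of the finitely many order types either satisfies all the conditions $n_e\ge1$ or violates one of them. Fix a type that satisfies them. Merge the points of $\mathcal V$ with equal values, and normalize the distinct values as $0=N_0<\dots<N_r$. We have $r\ge1$ because $W\ne\emptyset$.

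The order type determines the set $\{e\notin T:h_e=0\}$, whose elements are the edges of $\cG_T$ that have become loops. Remove these loops. The resulting graph has at most $\kappa$ components. Given a product \eqref{eq:term}, replace each remaining edge $e$ by $j_e+1$ parallel edges. This produces a graph of weight at most
\[
d+b_1(G)+\kappa-1=d+|W|+b_1(U)=w.
\]
Since $\psi_j$ has degree $j+1$ in $g$, the product \eqref{eq:term} is a linear combination of the summands of the level sums of this graph and of graphs obtained from it by deleting edges.

By Proposition~\ref{prop:level} and \eqref{eq:sum}, the sum of $\Phi_T(n)$ over all $n$ with $\max N-\min N<M$ belongs to $\cH_w$ as a function of $M$. By Step 3 it converges to $\sum_n\Phi_T(n)$. Lemma~\ref{lem:limit} now gives \eqref{eq:goal}. \qed

\section{Ribbon paths on a cylinder}\label{sec:ribbon}

In this section we set
\begin{equation}\label{eq:spec}
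t_1=\al,\qquad t_2=-1,\qquad\mu=-m,\qquad m':=\al-1-m,
\end{equation}
and work over $\Q(\al,m)$.

\subsection{Definitions and preliminaries}

Let $\Sym$ be the algebra of symmetric functions. For $k\ge1$, let $p_k$ denote multiplication by the $k$-th power sum, and let $p_{-k}:=\al k\,\partial/\partial p_k$. Then $[p_{-k},p_k]=\al k$, and all other pairs commute. Let $J_\la$ be the Jack symmetric functions with parameter $\al$.

For $\ell\ge2$, the Nazarov--Sklyanin operator $I_\ell$ is the sum over lattice paths
\begin{equation}\label{eq:I}
I_\ell:=\sum_{h_1,\dots,h_{\ell-1}\ge1}\mathsf L_{0,h_1}\mathsf L_{h_1,h_2}\cdots\mathsf L_{h_{\ell-1},0},\qquad
\mathsf L_{i,j}:=\begin{cases}p_{j-i},&i\ne j,\\ (\al-1)\,i,&i=j.\end{cases}
\end{equation}
We need two published results. The first is \cite[Theorem 2]{NS}, in the normalization of \cite[Section 3]{CDM}.

\begin{theorem}[Nazarov--Sklyanin]\label{thm:NS}
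We have $I_\ell J_\la=B_\ell(\la)J_\la$, where the Boolean cumulants $B_\ell(\la)$ are defined by
\begin{equation}\label{eq:B}
1-\sum_{\ell\ge2}B_\ell(\la)z^{-\ell}=\prod_{\square\in\la}\frac{(z-c_\square-\al)(z-c_\square+1)}{(z-c_\square)(z-c_\square-\al+1)}.
\end{equation}
\end{theorem}

The second is the diagonal case of \cite[Corollary 1]{CO}, rewritten in our notation. It concerns the operator
\[
V:=\exp\Big(\frac m\al\sum_{k\ge1}\frac{p_k}{k}\Big)\exp\Big(\frac{m'}\al\sum_{k\ge1}\frac{p_{-k}}{k}\Big),
\]
which maps $\Sym$ to its completion.

\begin{theorem}[Carlsson--Okounkov]\label{thm:CO}
The coefficient of $J_\la$ in $VJ_\la$ is
\[
\prod_{\square\in\la}\frac{(\al a+l+\al-m)(\al a+l+1+m)}{(\al a+l+\al)(\al a+l+1)},
\]
where $a$ and $l$ are the arm and leg lengths of $\square$.
\end{theorem}

Under \eqref{eq:spec}, this is the product in \eqref{eq:NO}. Let $\mathsf D$ be the degree operator on $\Sym$, and define
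\[
\tau(X):=\frac{\Tr(q^{\mathsf D}VX)}{\Tr(q^{\mathsf D}V)}.
\]
The traces are taken degree by degree and are formal power series in $q$. Computing them in the Jack basis, we get from the two theorems that
\begin{equation}\label{eq:trace}
\langle B_{\ell_1}\cdots B_{\ell_N}\rangle'=\tau(I_{\ell_1}\cdots I_{\ell_N}).
\end{equation}

\subsection{The trace of a word}

The following lemma is a version of Wick's theorem.

\begin{lemma}\label{lem:wick}
Let $X$ be a word in the operators $p_{\pm k}$. Then $\tau(X)$ is a sum over all sets of disjoint pairs of letters of $X$, each pair consisting of a $p_k$ and a $p_{-k}$ with the same $k$. The term of such a set is the product of the following factors, where $\psi(q^k)=q^k/(1-q^k)$:
\[
\begin{array}{ll}
m\,\psi(q^k)&\text{for an unpaired }p_{-k},\\[2pt]
m'\,\big(1+\psi(q^k)\big)&\text{for an unpaired }p_{k},\\[2pt]
\al k\,\psi(q^k)&\text{for a pair in which }p_k\text{ is to the left of }p_{-k},\\[2pt]
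\al k\,\big(1+\psi(q^k)\big)&\text{for a pair in which }p_{-k}\text{ is to the left of }p_k.
\end{array}
\]
\end{lemma}

\begin{proof}
For $k\ge1$ we have
\[
p_{-k}V=V(p_{-k}+m),\qquad Vp_k=(p_k+m')V,\qquad q^{\mathsf D}p_{\pm k}=q^{\pm k}p_{\pm k}\,q^{\mathsf D}.
\]
The operators $p_{\pm k}$ are homogeneous and the graded pieces of $\Sym$ are finite-dimensional, so $p_{\pm k}$ can be moved cyclically around the trace. For any word $Y$ this gives
\[
\tau(Yp_{-k})=q^k\tau(p_{-k}Y)+mq^k\tau(Y),\qquad \tau(p_kY)=q^k\tau(Yp_k)+m'\tau(Y).
\]
Solving these equations, we find
\[
\tau(p_{-k}Y)=\frac{mq^k\,\tau(Y)+\tau([p_{-k},Y])}{1-q^k},\qquad
\tau(p_{k}Y)=\frac{m'\,\tau(Y)+q^k\,\tau([Y,p_k])}{1-q^k}.
\]
The commutator $[p_{-k},Y]$ is $\al k$ times the sum of the words obtained by deleting one $p_k$ from $Y$. Likewise, $[Y,p_k]$ is $\al k$ times the sum of the words obtained by deleting one $p_{-k}$. The lemma follows by induction on the length of the word.
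\end{proof}

\subsection{Ribbon diagrams}

A ribbon path in the sense of \cite{Moll,CDM} is a tuple of excursions together with pairings between some of their down steps and later up steps. We forget the heights, allow pairings in both orders, and record which terms of Lemma~\ref{lem:wick} involve $\psi$.

\begin{definition}
Fix $\ell_1,\dots,\ell_N\ge2$, and divide a row of $\ell_1+\dots+\ell_N$ steps into consecutive blocks of these lengths. A \textbf{ribbon diagram} $R$ consists of the following data.
\begin{enumerate}
\item A type for each step: up, down or horizontal. Every block begins with an up step and ends with a down step.
\item A set of disjoint pairs, each made of an up step and a down step. The other up and down steps are called \emph{free}.
\item A label, winding or direct, on each pair and on each free step. Free down steps are winding, and so are the pairs whose up step comes first.
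\end{enumerate}
Let $\mathsf h,\mathsf p,\mathsf u,\mathsf d$ be the numbers of horizontal steps, pairs, free up steps and free down steps of $R$.
\end{definition}

For given $\ell_1,\dots,\ell_N$ there are finitely many ribbon diagrams. We attach to $R$ a graph $G(R)$. Its vertices are the up and down steps, together with one more vertex $*$. It has three kinds of edges.
\begin{itemize}
\item Consecutive non-horizontal steps of the same block are joined, from left to right, by a direct edge. Its exponent is the number of horizontal steps between them. We call these the \emph{height edges}.
\item Each pair gives an edge of exponent $1$ from its down step to its up step.
\item Each free up step receives an edge of exponent $0$ from $*$, and each free down step sends an edge of exponent $0$ to $*$.
\end{itemize}
Edges of the last two kinds are winding or direct according to their labels. If $*$ is placed to the left of all steps, then every direct edge points to the right. So the direct edges contain no directed cycle, and $F_{G(R)}$ is defined.

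\begin{theorem}\label{thm:ribbon}
For all $\ell_1,\dots,\ell_N\ge2$,
\begin{equation}\label{eq:ribbon}
\langle B_{\ell_1}\cdots B_{\ell_N}\rangle'=\sum_R(\al-1)^{\mathsf h}\,\al^{\mathsf p}\,m^{\mathsf d}\,(m')^{\mathsf u}\,F_{G(R)},
\end{equation}
where the sum is over ribbon diagrams. Every $F_{G(R)}$ belongs to $\cZ_{\le\ell_1+\dots+\ell_N}$.
\end{theorem}

\begin{proof}
Expand the right side of \eqref{eq:trace} by \eqref{eq:I}. If one of the $N$ paths reaches height $h$, the corresponding word annihilates all symmetric functions of degree less than $h$. Its trace is then divisible by $q^h$, so $\tau$ may be applied term by term.

Apply Lemma~\ref{lem:wick} to each word, and expand each factor $1+\psi(q^k)$. Label the term $1$ as direct and the term $\psi(q^k)$ as winding. Every resulting term determines a ribbon diagram $R$, and we group the terms accordingly.

For fixed $R$, it remains to sum over the heights of the paths and the sizes of their steps. Put each height on its height edge, and put the size of each up or down step on the other edge at that step. All these numbers are positive. Conservation at a step says that the height changes by the size of the step, with height $0$ at both ends of a block. The two steps of a pair share an edge, so they have the same size. Conservation at $*$ follows from conservation at the other vertices. Thus the possible choices are exactly the positive integer circulations on $G(R)$.

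A horizontal step at height $h$ contributes $(\al-1)h$, and a pair of size $k$ contributes $\al k$. This accounts for the exponents and proves \eqref{eq:ribbon}.

The exponents of $G(R)$ add up to $\mathsf h+\mathsf p$. The height edges form a forest. Each of the other $\mathsf p+\mathsf u+\mathsf d$ edges is either winding, or is direct and raises $b_1(U)$ by at most one. So the bound in Theorem~\ref{thm:flow} is at most
\[
\mathsf h+2\mathsf p+\mathsf u+\mathsf d=\ell_1+\dots+\ell_N.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}

Take minus the logarithm of \eqref{eq:B} and compare the coefficients of $z^{-\ell}$. On the left we get a polynomial in $B_2,\dots,B_\ell$ that is homogeneous of weight $\ell$, if $B_j$ has weight $j$. On the right we get
\[
\frac1\ell\sum_{\square\in\la}\Big((c_\square+\al)^\ell+(c_\square-1)^\ell-c_\square^{\,\ell}-(c_\square+\al-1)^\ell\Big).
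\]
This equals $\al(\ell-1)\pi_{\ell-2}$ plus a $\Q[\al]$-linear combination of the $\pi_j$ with $j<\ell-2$. By induction, $\pi_k$ is a polynomial of weight at most $k+2$ in the $B_j$, with coefficients in $\Q[\al^{\pm1}]$. Theorem~\ref{thm:ribbon} then gives
\[
\langle\pi_{k_1}\cdots\pi_{k_N}\rangle'\in\Q[\al^{\pm1},m]\otimes\cZ_{\le w}
\]
under the substitution \eqref{eq:spec}.

Before the substitution, each coefficient of this series is a homogeneous rational function of $t_1,t_2,\mu$ of degree $\sum_ik_i$. We therefore recover the series by putting $\al=-t_1/t_2$ and $m=\mu/t_2$, and multiplying by $(-t_2)^{\sum_ik_i}$. \qed

\begin{remark}
By the degree bounds of Do\l\k{e}ga and F\'eray \cite{DF}, the normalized Jack character $\mathrm{Ch}_\nu$ is a polynomial of weight at most $|\nu|+\ell(\nu)$ in the Boolean cumulants, with coefficients in $\Q[\al^{\pm1/2}]$. So Theorem~\ref{thm:ribbon} also shows that $\langle\mathrm{Ch}_\nu\rangle'$ belongs to $\Q[\al^{\pm1/2},m]\otimes\cZ_{\le|\nu|+\ell(\nu)}$.
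\end{remark}

\section{Universal formulas for projective surfaces}\label{sec:surface}

We now prove Theorem~\ref{thm:surface}. Write $f=\prod_i\ch_{k_i}(E_i)$ and $w=\sum_i(k_i+2)$. Surfaces are allowed to be disconnected.

Choose a basis $z_1,\dots,z_D$ of $\cZ_{\le w}$. Choose linear forms $\varphi_1,\dots,\varphi_D$ on $\Q[[q]]$ that are dual to this basis and involve only finitely many coefficients. For any $\Q$-algebra $\mathcal A$, a series $F\in\mathcal A[[q]]$ lies in $\mathcal A\otimes\cZ_{\le w}$ if and only if
\begin{equation}\label{eq:test}
F=\sum_{i=1}^D\varphi_i(F)\,z_i.
\end{equation}

\subsection{Toric surfaces}

\begin{proposition}\label{prop:toric}
If $S$ is a disjoint union of smooth projective toric surfaces, then $\langle f\rangle_S'\in\cZ_{\le w}$.
\end{proposition}

\begin{proof}
Let $(\C^*)^2$ act on every component, with equivariant parameters $u_1,u_2$, and linearize the $L_i$. Define $F$ like $\langle f\rangle'_S$, but with equivariant integrals. The Hilbert schemes are compact, so $F\in\Q[u_1,u_2][[q]]$, and $F$ becomes $\langle f\rangle'_S$ at $u_1=u_2=0$.

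At a fixed point $x\in S$, let $t_1^x,t_2^x$ be the tangent weights, which are linearly independent. Let $l_i^x$ be the weight of $L_i$ at $x$. The fixed points of the Hilbert schemes are the tuples of Young diagrams $(\la^x)_x$, and the fibres of $L_i^{[n]}$ and $T^{[n]}$ at such a point are direct sums over $x$. The summand of $L_i^{[n]}$ has the weights $l_i^x-c_\square$, and the summand of $T^{[n]}$ has the weights $w_\square,w'_\square$. Here $\square\in\la^x$ and $(t_1,t_2)=(t_1^x,t_2^x)$. We also use the standard character formula (see \cite[Section 2]{NY})
\[
\sum_{\square\in\la}\big(e^{zw_\square}+e^{zw'_\square}\big)=\Pi(-z)+e^{z(t_1+t_2)}\Pi(z)-(1-e^{zt_1})(1-e^{zt_2})\Pi(z)\Pi(-z),
\]
where $\Pi(z)=\sum_k\pi_k(\la)z^k/k!$.

Give $\pi_j$ the weight $j+2$. The contribution of $x$ to $\ch_k(L_i^{[n]})$ is a linear combination of $\pi_0,\dots,\pi_k$. Its contribution to $\ch_k(T^{[n]})$ is a linear combination of these and of the products $\pi_j\pi_{j'}$ with $j+j'\le k-2$. In both cases the weight is at most $k+2$.

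By the localization formula, the fixed point $(\la^x)_x$ is counted with the product over $x$ of the weights in \eqref{eq:NO} at $\mu=1$. Hence $F$ is a finite $\Q[u_1,u_2]$-linear combination of products $\prod_x\langle f_x\rangle'$. The $f_x$ are monomials in the $\pi_j$, and their weights add up to at most $w$. By Theorem~\ref{thm:plane}, $F\in\Q(u_1,u_2)\otimes\cZ_{\le w}$, so $F$ satisfies \eqref{eq:test}. All coefficients in that identity are polynomials in $u_1,u_2$, and we may set $u_1=u_2=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:surface}}

Let $\mathbf x(S,L_1,\dots,L_N)$ be the vector formed by the numbers $K_S^2$, $c_2(S)$, $K_S\cdot L_i$ and $L_i\cdot L_j$ for $i\le j$. Ellingsrud, G\"ottsche and Lehn \cite[Theorem 4.1]{EGL} proved that the integral over $S^{[n]}$ of any fixed polynomial in the Chern classes of $T^{[n]}$ and the $L_i^{[n]}$ is a universal polynomial in $\mathbf x$. So there is a series $F\in\Q[\mathbf x][[q]]$ that specializes to $\langle f\rangle'_S$ for all $(S,L_1,\dots,L_N)$.

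The vectors $\mathbf x$ of toric surfaces span the whole space. Indeed, $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ with trivial line bundles give $(K_S^2,c_2)=(9,3)$ and $(8,4)$, with all other coordinates zero. The surface $\mathbb P^2$ with $L_i=\mathcal O(a_i)$ gives $K_S\cdot L_i=-3a_i$ and $L_i\cdot L_j=a_ia_j$, and these are linearly independent functions of $(a_1,\dots,a_N)\in\Z^N$.

Since $\mathbf x$ is additive under disjoint unions, the vectors of disjoint unions of toric surfaces are Zariski dense. By Proposition~\ref{prop:toric}, every coefficient of $F-\sum_i\varphi_i(F)z_i$ vanishes on this dense set, and hence identically. Therefore $F\in\Q[\mathbf x]\otimes\cZ_{\le w}$. \qed

\section{Examples and the remaining part of the conjecture}\label{sec:gap}

Following \cite{Oko}, write
\[
Z(2)=\sum_{k\ge1}\frac{kq^k}{1-q^k}=\sum_{n\ge1}\frac{q^n}{(1-q^n)^2},\qquad
Z(3)=\sum_{k\ge1}\frac{k^2q^k}{1-q^k}=\sum_{n\ge1}\frac{q^n(1+q^n)}{(1-q^n)^3}.
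\]

\begin{example}
A block of length $2$ consists of an up step and a down step, which are either paired or both free. So \eqref{eq:ribbon} gives $\langle B_2\rangle'=(\al+mm')Z(2)$. Since $B_2=\al\pi_0$, this says that
\[
\langle\pi_0\rangle'=\Big(1+\frac\mu{t_1}\Big)\Big(1+\frac\mu{t_2}\Big)Z(2),
\]
in agreement with the product formula for $\langle1\rangle$ in \cite{CO}.
\end{example}

\begin{example}\label{ex:three}
In a block of length $3$, the middle step may be horizontal, up or down. In the last two cases no pair is possible, because the sizes of the steps would differ. We obtain
\[
\langle B_3\rangle'=(\al-1)\big(\al Z(3)+mm'F_1\big)+mm'(m+m')F_2,
\]
where
\begin{align*}
F_1&=\sum_{k\ge1}\frac{kq^k}{(1-q^k)^2}=q+4q^2+6q^3+12q^4+\cdots,\\
F_2&=\sum_{i,j\ge1}\frac{q^{i+j}}{(1-q^i)(1-q^j)(1-q^{i+j})}=q^2+4q^3+9q^4+\cdots.
\end{align*}
Because $m+m'=\al-1$, only the sum $F_1+F_2$ appears. The known formula for one insertion of $\ch_1$ \cite{Oko,QY} corresponds to the identity $F_1+F_2=Z(3)$.
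\end{example}

The space $\cZ^{\mathrm{Ok}}_{\le3}$ is spanned by $1$, $Z(2)=q+3q^2+4q^3+\cdots$ and $Z(3)=q+5q^2+10q^3+\cdots$. The only combination of these that begins with $q+4q^2$ continues with $7q^3$. Hence $F_1\notin\cZ^{\mathrm{Ok}}_{\le3}$, and Theorem~\ref{thm:flow} would be false with $\cZ^{\mathrm{Ok}}_{\le w}$ in place of $\cZ_{\le w}$.

In Example~\ref{ex:three}, the parts outside Okounkov's subspace cancel between a diagram with a horizontal step and diagrams without one, through the relation $m+m'=\al-1$. Our proof of the weight bound treats each ribbon diagram separately, and so does not detect such cancellations. To prove the conjecture in its original form, it would suffice to show that they occur in \eqref{eq:ribbon} for all $\ell_1,\dots,\ell_N$. The arguments that follow Theorem~\ref{thm:ribbon} would then apply without change. We leave this question open.

\end{document}
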